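\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\e}{\mathrm{e}}
\newcommand{\construct}{\textsf{\upshape construct}}
\newcommand{\query}{\textsf{\upshape query}}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Enc}{Enc}
\DeclareMathOperator{\E}{\mathbb{E}}

\title{Retrieval with Optimal Locality,\\ Constant Query Time and Linear Construction Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A retrieval data structure stores a function $f\colon S\to\{0,1\}$ on $m$ keys without having to store the keys. Dietzfelbinger and Walzer (ESA 2019) used random band matrices to obtain a structure of $(1+\eps)m$ bits in which each query stays inside one window of $O((\log m)/\eps)$ consecutive bits. Their construction takes time $O(m/\eps^2)$ and a query takes time $O(1/\eps)$.

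We keep the space and the window and reduce these times to $O(m)$ and $O(1)$, with constants independent of $\eps$, for every $\eps$ between $(\log m)/\sqrt m$ and $1$. We also prove that the window is optimal up to a constant factor throughout this range, even among adaptive and nonlinear data structures. For $\eps=m^{-o(1)}$, in particular for constant $\eps$, the two bounds agree in the leading constant: at failure probability $1/m$ the shortest possible window has $(1\pm o(1))(\ln m)/\theta$ bits, where $\e^\theta-1=(1+\eps)\theta$. Any method with one block per row needs at least twice as much.

The construction polarises a sparse linear system so that it can be solved in linear time. The circuits needed to evaluate its rows are hidden inside the memory of other keys, where they take up no space.
\end{abstract}

\section{Introduction}

\subsection{Retrieval and Locality}

Let $S$ be a set of $m$ keys from a universe $\mathcal U$ and let $f\colon S\to\{0,1\}$. In the \emph{retrieval problem}, an algorithm \construct{} turns $f$ into a bit string $\mathsf{DS}_f$. From this string an algorithm \query{} must recover $f(x)$ for any given $x\in S$. For $x\notin S$ any answer is allowed. If $(1+\eps)m$ bits are used, $\eps$ is called the \emph{overhead}. We say that the structure has \emph{window $L$} if the bits of $\mathsf{DS}_f$ read by any one query lie among $L$ consecutive positions. Such a query can be served by fetching a single contiguous piece of memory.

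The following approaches are the most relevant ones.
\begin{enumerate}[(1)]
\item Dietzfelbinger and Pagh~\cite{DP} and Porat~\cite{Porat} obtained small overhead by solving random linear systems. Linear construction time together with constant query time is achieved in~\cite{Porat} with overhead $o(1)$, and in~\cite{BV} with overhead $O((\log\log m)^2/\log m)$.
\item Systems that can be solved by peeling~\cite{LMSS,Walzer} give construction time $O(m\log(1/\eps))$ and queries with $O(\log(1/\eps))$ scattered memory accesses.
\item With two random blocks per row~\cite{DWtwo}, $m+O(\log m)$ bits and constant query time suffice. The two blocks are far apart, and the construction takes superlinear time.
\item The closest earlier work is that of Dietzfelbinger and Walzer on one random block per row. Their Theorem~1 in~\cite{DWone} gives window $O((\log m)/\eps)$, construction time $O(m/\eps^2)$ and query time $O(1/\eps)$, for constant $\eps$. A variant with times $O(m/\eps)$ and $O(1)$ also reads a separate array that depends on the input, and so gives up the single window.
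\item Bumped ribbon retrieval~\cite{BuRR,Ribbon} develops (4) further. With blocks of $w=O(\log m)$ bits it has overhead $O((\log w)/w^2)$, construction time $O(mw)$ and constant query time. It moves some keys to further layers, so again a query may visit several regions of memory.
\end{enumerate}
Hu et al.~\cite{HKLYZZ} determined the trade-off between space and the \emph{number} of probes. Their lower bound does not involve the distance between probes.

\subsection{Results}

We show that the locality of (4) costs nothing in running time, and that it is the best possible. Throughout, $m$ is sufficiently large and
\[
(\log m)/\sqrt m\;\le\;\eps\;\le\;1 .
\]
Let $\theta=\theta(\eps)$ be the positive solution of $\e^\theta-1=(1+\eps)\theta$. Since $\eps=\theta/2+\theta^2/6+\cdots$, the function $\theta(\eps)$ is concave, $\eps\le\theta\le2\eps$, and $\theta\sim2\eps$ as $\eps\to0$.

\begin{theorem}\label{thm:main}
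On a word RAM with oracle access to fully random hash functions there is a retrieval data structure with the following properties, for every $S$ of size $m$ and every $f$.
\begin{enumerate}[\upshape(i)]
\item \construct{} succeeds with probability at least $1-1/m$.
\item \construct{} takes expected time $O(m)$.
\item At most $(1+\eps)m$ bits are used.
\item \query{} takes time $O(1)$ in the worst case, and the window is $O((\log m)/\eps)$. If $\eps=m^{-o(1)}$, the window is $(1+o(1))(\ln m)/\theta$.
\end{enumerate}
Besides $\mathsf{DS}_f$, queries use a table of $O((\log m)/\eps)$ bits that does not depend on $S$ or $f$. Its construction time and size are included in {\upshape(ii)} and {\upshape(iii)}. For constant $\eps$ it has $o(\log m)$ bits, so it fits into one register.
\end{theorem}

The running times in (ii) and (iv) are clearly optimal. The next theorem shows that the window is optimal too.

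\begin{theorem}\label{thm:lower}
Let $|\mathcal U|\ge m^4$. Suppose a retrieval data structure uses a memory of $\lfloor(1+\eps)m\rfloor$ bits, has window $L$, and succeeds on every input with probability $1-O(1/m)$. Then $L=\Omega((\log m)/\eps)$. If $\eps=m^{-o(1)}$, then $L\ge(1-o(1))(\ln m)/\theta$.

This holds even if queries are adaptive, running times are unbounded, and both algorithms have free access to arbitrary random information that is independent of the input.
\end{theorem}

The constants hidden in Theorem~\ref{thm:main} are very large, and we make no claim of practicality.

\subsection{Machine Model and Notation}

Words have $\Omega(\log m)$ bits. Arithmetic, shifts, bitwise operations and the parity of a word take constant time, and so does a call to a hash function with a range of size $m^{O(1)}$. All linear algebra is over $\F$, and $\log$ has base~$2$. We write $[k]=\{1,\dots,k\}$. Implicit constants never depend on $\eps$.

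\subsection{Techniques Used}

The solver follows Ar\i kan's polarisation and successive cancellation for erasures~\cite{Arikan}. It also uses the observation from~\cite{FHMV} that a large random kernel leaves only about a square root of its channels undecided, and Spielman's codes~\cite{Spielman}. The idea of storing partial sums on top of unrelated data is the sparsification step in the augmented retrieval of Hu, Liang, Yu, Zhang and Zhou~\cite{HLYZZ}; see also~\cite{HKLYZZ}. We apply it to whole circuits, use it to carry data from one window to the next, and let the keys themselves supply the unrelated data. The final placement in memory is a queue, as in~\cite{DWone}.

Two standard facts are used repeatedly. First, a uniformly random matrix whose dimensions differ by at least $b$ has full rank with probability at least $1-2^{-b}$. Second,
\begin{equation}\label{eq:poisson}
\frac{\Pr[\Bin(m,p)=k]}{\Pr[\Po(mp)=k]}=\frac{\Pr[\Po(m-mp)=m-k]}{\Pr[\Po(m)=m]} .
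\end{equation}
For $p\le1/2$, Stirling's formula shows that this ratio is always $O(1)$, and that it is $\Omega(1)$ when $|k-mp|=O(\sqrt m)$.

\section{Layered Systems that Can be Solved in Linear Time}\label{sec:system}

In this section $u$ is a large power of two and $b$ is the least power of two with $b\ge20\log u$. Further, $v$ is a power of two with $u^{1/4}\le v\le u$, and $\alpha\in[1/2,1]$. We build a random linear system whose rows are divided into \emph{cells}, with $\Po(\alpha v)$ rows per cell. Later each row will be the equation of one key. The shape of the system is fixed in advance by a random \emph{plan}, which is independent of the rows. With small probability the plan is \emph{void} and is not used.

\begin{theorem}\label{thm:system}
A plan can be drawn in expected time $O(u^{1.9})$. Unless it is void, it specifies a power of two $K_v\le v^{4/5}$ and a random system with $K_v$ cells. With probability $1-O(u^{-18})$ the plan is not void and the system is \emph{good}, as defined below. Goodness can be tested, and a good system can be solved for any right hand side, in expected time $O(v)$ per cell. A good system has at most $K_v\,u^{-\Omega(1)}$ more variables than rows.
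\end{theorem}

\subsection{Proof Sketch}

We begin with many small sparse systems that have far more variables than rows. If we go through the variables of such a system in order, some are forced by their predecessors and the others can be chosen freely. Now take $k$ independent systems and look at the $j$-th variable of each. A random subset of these $k$ variables is forced. This is an erasure problem, and a code lets us express the $k$ variables through fewer new ones. New variables that are almost surely forced are stored. Those whose fate is uncertain are passed on, and the step is repeated.

For $s$ rows, only about $\sqrt s$ uncertain variables remain. They are absorbed by a last code whose dimension is adapted to the input. The number of variables shrinks geometrically from step to step, which gives linear time. Moreover, a single cell depends on only $o(v)$ variables that it shares with other cells. This is what will make queries local.

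\subsection{Units, Ports and Solvers}

Consider a linear system whose variables are divided into \emph{stored variables} $z$ and an ordered list of \emph{ports} $y_1,\dots,y_J$. A \emph{solver with pattern $P\subseteq[J]$} is a procedure that receives a right hand side and then treats the ports in order. If $j\in P$, the port is \emph{bound} and the solver announces $y_j$. Otherwise the port is \emph{free} and the solver is given an arbitrary value for $y_j$. At the end it outputs $z$ such that all equations hold. The pattern must not depend on the right hand side, and we require
\begin{equation}\label{eq:count}
\#\text{rows}=\#\text{stored variables}+|P|.
\end{equation}
If the rows are linearly independent and so are the columns of the stored variables, then Gauss elimination in the column order $z,y_J,\dots,y_1$ yields a solver. Its bound ports are the ports that become pivots.

Put $a=v^{1/27}$. Let $\lambda$ and $\kappa$ be the largest powers of two not exceeding $a^{1/2}$ and $a^4$, respectively. Let $D$ be a large even constant. A \emph{base unit} has \emph{size} $\lambda$, no stored variables, $8D^2\lambda$ ports and $\Po(\alpha\lambda)$ rows. Each row is the sum of $D$ ports picked independently and uniformly. The unit \emph{fails} if its rows are dependent.

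\begin{lemma}\label{lem:base}
A base unit fails with probability $O(u^{-20})$. Testing this, and building and running its solver, takes expected time $O(\lambda)$.
\end{lemma}

\begin{proof}
There are more than $2\lambda$ rows with probability $\e^{-\Omega(\lambda)}$. If $t$ rows sum to zero, their $Dt$ picks can be matched into equal pairs. This has probability at most $(t/(8D\lambda))^{Dt/2}$. The expected number of sets of $t$ rows is at most $(\e\lambda/t)^t$. Hence the expected number of nonempty sets of at most $2\lambda$ rows with sum zero is at most
\[
\sum_{t=1}^{2\lambda}\Big(\frac{t}{8D\lambda}\Big)^{(D/2-1)t}\le\lambda^{1-D/2}.
\]
Since $\lambda=u^{\Omega(1)}$, this is at most $u^{-20}$ for large $D$.

Call two rows adjacent if they pick a common port. Elimination works on each component separately and takes time $O(c^3)$ on a component with $c$ rows. The component of a given row is dominated by a branching process with offspring distribution $\Po(1/8)$, whose total size has bounded moments. So the expected time per row is $O(1)$.
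\end{proof}

A \emph{gadget of width $k$} is a list of $k$ linear forms in new stored variables and new ports. For $E\subseteq[k]$, a solver of the gadget \emph{for $E$} is a solver for the system formed by the forms with index in $E$.

A \emph{stage of width $k$} combines $k$ independent copies of a unit of size $s$ with $J$ ports into one \emph{unit} of size $ks$. It uses a separate gadget for each $j\in[J]$, and replaces port $j$ of copy $i$ by the $i$-th form of gadget $j$. The stored variables of the new unit are those of the copies and of the gadgets. Its ports are those of gadget $1$, then those of gadget $2$, and so on. Let $E_j$ be the set of copies in which port $j$ is bound.

\begin{lemma}\label{lem:compose}
If all copies have solvers and each gadget $j$ has a solver for $E_j$, then the new unit has a solver. Its pattern is the concatenation of the patterns of the gadgets. It runs each given solver once, evaluates the forms of each gadget once, and takes $O(kJ)$ additional time.
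\end{lemma}

\begin{proof}
For $j=1,\dots,J$ do the following. The copies in $E_j$ announce their $j$-th ports. Run the solver of gadget $j$ with these values as its right hand side. Then evaluate its forms and hand the values with index outside $E_j$ to the corresponding copies. At the end every copy outputs its stored variables, and all equations hold. Adding up \eqref{eq:count} for the copies and the gadgets gives \eqref{eq:count} for the new unit.
\end{proof}

Each gadget below comes with a condition on $E$ under which it has a solver. If the condition is violated, the gadget \emph{fails}. We give failed gadgets and failed base units the empty pattern, so that every unit has a pattern. The \emph{rate} $p_j$ is the probability, given the plan, that port $j$ is bound. Thus $E_j$ contains each index independently with probability $p_j$.

\subsection{The Gadgets}

We need one result from coding theory.

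\begin{fact}[Spielman~\cite{Spielman}]\label{fact:code}
There is a constant $\delta>0$ such that for all large $k$ one can construct in time $k^{O(1)}$ a circuit with $k$ nodes and the following properties. It has $k_0\ge\delta k$ inputs. All other nodes are \textsc{xor} gates. Fan-in and fan-out are at most $2$. Every nonzero input makes at least $\delta k$ nodes nonzero.
\end{fact}

Spielman constructs linear codes of constant rate and constant relative distance that are encoded by \textsc{xor} circuits of linear size. The form above results from replacing large fan-in and fan-out by binary trees and padding with gates that have no operands.

Let $\Enc(z)\in\F^k$ be the vector of node values on input $z$. Let $H$ be the matrix with one row per gate, in topological order, that has ones at the gate and its operands. The kernel of $H$ is the image of $\Enc$, so any fewer than $\delta k$ columns of $H$ are independent. Each row and each column has at most three ones. We write $H_E$ for the columns in $E$, and $\bar E=[k]\setminus E$.

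\begin{description}
\item[Identity gadget.] There are $k$ ports, and the forms are these ports. The pattern is $E$.

\item[Polar gadget.] Here $k=2$ and the forms are $y_1+y_2$ and $y_2$. Port $1$ is bound if $|E|=2$, and port $2$ is bound if $|E|\ge1$. So a rate $p$ turns into the two rates $p^2$ and $2p-p^2$.

\item[Low gadget.] There are $k-k_0$ ports, and the forms are the entries of $H^{\mathsf T}y$. The condition is $|E|<\delta k$. It makes the forms in $E$ independent.

\item[High gadget.] There are $k_0$ stored variables $z$ and one port $y_g$ for each gate $g$, in topological order. The forms are the entries of $\Enc(z)+\hat y$, where $\hat y$ equals $y$ on the gates and $0$ on the inputs. The condition is $|\bar E|<\delta k$.

\item[Random gadget.] There are $q$ stored variables and $2\Delta$ ports, and the forms are the rows of a uniformly random matrix. The condition is that the rows in $E$ are independent and that the first $q$ columns are independent on these rows. Elimination takes time $O(k^3)$ when $q,\Delta=O(k)$.
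\end{description}

\begin{lemma}\label{lem:code}
Under their conditions, the low and the high gadget have solvers that can be built and run in time $O(k^3)$. The expected time is $O(k)$ if $E$ (for the low gadget) or $\bar E$ (for the high gadget) contains each index independently with probability at most $1/12$. The forms can be evaluated with $O(k)$ gates.
\end{lemma}

\begin{proof}
For the low gadget use elimination. For the high gadget let $x\in\F^k$ denote the values of the forms, so that $x_E$ is prescribed. It suffices to achieve $Hx=H\hat y$, because then $x+\hat y=\Enc(z)$, where $z$ is the restriction of $x$ to the inputs. Row $g$ of this equation reads
\[
(H_{\bar E}\,x_{\bar E})_g=(H_E\,x_E)_g+y_g+(\text{at most two earlier ports}).
\]
If row $g$ of $H_{\bar E}$ is a combination of earlier rows, the left side is already known and determines $y_g$, so we declare the port bound. Otherwise any value of $y_g$ is consistent and the port is free. As $H_{\bar E}$ has independent columns, there are $|\bar E|$ free ports and $x_{\bar E}$ is determined at the end. The number of bound ports is $k-k_0-|\bar E|=|E|-k_0$, as \eqref{eq:count} demands.

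Join two indices if they occur in a common row of $H$. This graph has maximum degree at most $6$. The elimination splits along the components induced by $E$ or $\bar E$, respectively. At density at most $1/12$ these are dominated by a subcritical branching process, and we conclude as in Lemma~\ref{lem:base}. The last claim is immediate.
\end{proof}

\subsection{Assembling the System}

The plan chooses the stages one after the other. Before a stage of width $k$ that is not polar, it generates $k$ independent test copies of the current unit.\footnote{Sampling their Poisson variables up to an error of $u^{-30}$ in total variation is sufficient, and costs a factor $b^{O(1)}$ in time.} Let $\hat p_j$ be the fraction of test copies in which port $j$ is bound. By Hoeffding's inequality, each of the bounds
\begin{equation}\label{eq:hoeffding}
|\hat p_jk-p_jk|\le\sqrt{bk},\qquad \big||E_j|-p_jk\big|\le\sqrt{bk}
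\end{equation}
is violated with probability $O(u^{-20})$. The plan is \emph{accurate} if the first bound always holds. We call $\rho=J/s$ the \emph{density} of a unit of size $s$ with $J$ ports. Base units have density $8D^2$.

\paragraph{Rounds.}
Let $\eta=\min\{\delta/5,1/36\}$. A \emph{round} starts with a constant number of stages made of polar gadgets. These preserve the density. For $\psi(p)=\sqrt{p(1-p)}$, the Cauchy--Schwarz inequality gives the well-known estimate
\[
\psi(p^2)+\psi(2p-p^2)=\psi(p)\Big(\sqrt{p(1+p)}+\sqrt{(1-p)(2-p)}\Big)\le\sqrt3\,\psi(p).
\]
So each such stage multiplies the average of $\psi$ over the ports by at most $\sqrt3/2$. We take enough of them to ensure that at least half of the rates lie outside $(\eta,1-\eta)$.

The round ends with a stage whose width $k$ is the least power of two with $k\ge b/\eta^2$. Port $j$ receives a low gadget if $\hat p_j\le2\eta$, a high gadget if $\hat p_j\ge1-2\eta$, and an identity gadget otherwise. Under \eqref{eq:hoeffding}, a low gadget has $p_j\le3\eta\le1/12$ and $|E_j|\le4\eta k<\delta k$. The symmetric statement holds for a high gadget.

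If the plan is accurate, at least half of the ports receive a low or a high gadget. The round then multiplies the density by at most $1-\delta/2$. The plan is declared void if some round does not achieve this. We perform $O(\log b)$ rounds, enough to guarantee $\rho\le b^{-6}$. The units then have size $\lambda b^{O(\log b)}=\lambda u^{o(1)}$.

\paragraph{Random stages.}
As long as $s<a^{40}$ we add a stage of random gadgets. Its width $k$ is the largest power of two not exceeding $\min\{\rho^{-1/3},\lambda\}$, so $k\ge b^2$. Gadget $j$ has the parameters
\begin{equation}\label{eq:q}
\Delta=\lceil3\sqrt{bk}\,\rceil,\qquad q_j=\max\{0,\hat p_jk-\Delta\}.
\end{equation}
All gadgets of the stage use initial columns of one fresh random $k\times(k+2\Delta)$ matrix, which belongs to the plan. It is independent of the sets $E_j$ and the numbers $q_j$. Under \eqref{eq:hoeffding} we have
\begin{equation}\label{eq:margin}
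|E_j|\le q_j+2\Delta-b,\qquad\text{and}\qquad q_j=0\ \text{ or }\ |E_j|\ge q_j+b .
\end{equation}
The gadget then fails with probability at most $2\cdot2^{-b}$.

A random stage multiplies $\rho$ by $2\Delta/k\le k^{-1/5}$. Hence $\log(1/\rho)$ grows by a constant factor per stage until $k=\lambda$. After that $O(1)$ stages remain, so there are $O(\log b)$ random stages. Each multiplies $J^2/s$ by $O(b)$, and before the first one $J^2/s=\rho^2s\le\lambda u^{o(1)}$. From now on let $s^*$ and $J^*$ denote the size and the number of ports after the last random stage. Then
\begin{equation}\label{eq:sizes}
a^{40}\le s^*\le a^{40.5},\qquad J^*\le a^{20.5+o(1)}.
\end{equation}

\paragraph{The last stage.}
This stage has width $\kappa^2$ and creates no ports. Its copies are arranged in $\kappa$ \emph{blocks} of $\kappa$ consecutive copies. Define $\hat p_j$, $\Delta$ and $q_j$ as above with $k=\kappa$. Gadget $j$ has $q_j$ stored variables for each block, and in addition
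\[
d_j=|E_j|-\kappa q_j+b
\]
\emph{top variables}. The numbers $d_j$ are the only feature of the shape that depends on the rows. The $i$-th form is a random combination of the variables of its block plus a random combination of the top variables. The coefficients come from two fresh random matrices in the plan, of dimensions $\kappa\times\kappa$ (common to all blocks) and $\kappa^2\times2\kappa\Delta$. The gadget fails unless $0\le d_j\le2\kappa\Delta$ and the forms in $E_j$ are independent.

Suppose \eqref{eq:margin} holds within each block. Then $b\le d_j\le2\kappa\Delta$. Except with probability $\kappa2^{-b}$, the columns of the block variables have rank $\kappa q_j$ on $E_j$. Their left kernel then has dimension $d_j-b$. The $d_j$ random top columns annihilate a nonzero vector of this kernel with probability at most $2^{-b}$.

The result of the last stage is our system. We divide its base units, in their natural order, into cells of total size $v$. The number of cells is $K_v=\kappa^2s^*/v$. By \eqref{eq:sizes},
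\begin{equation}\label{eq:K}
a^{21}/4\le K_v\le a^{21.5}\le v^{4/5},\qquad J^*\le K_v\,u^{-\Omega(1)}.
\end{equation}
The system is \emph{good} if no base unit and no gadget fails.

\begin{proof}[Proof of Theorem~\ref{thm:system}]
The densities decrease geometrically, so there are $O(K_vv)=O(u^2)$ ports in all units together. A union bound over the events above gives the failure probability $O(u^{-18})$. The same bound holds for the probability that the plan is inaccurate.

A good system is solved as in Lemma~\ref{lem:compose}, where the gadgets of the last stage may output any solution. By \eqref{eq:count} it has exactly $bJ^*$ more variables than rows, which is within the claimed bound by \eqref{eq:K}.

We now count time per cell. Base units take expected time $O(v)$. If the plan is accurate, a stage of a round applied to units of density $\rho$ takes expected time $O(\rho v)$ by Lemma~\ref{lem:code}. An inaccurate plan costs an additional factor $O(b^2)$, which is negligible in expectation. A random stage takes time $O(\rho vk^2)=O(\rho^{1/3}v)$. These bounds sum to $O(v)$. The last stage takes total time $O(J^*\kappa^6)\le a^{44.5+o(1)}$, while $K_vv=\Omega(a^{48})$. Finally, the test copies have total size $O(K_vv)=O(u^{1.8})$, which gives the time for drawing the plan.
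\end{proof}

\subsection{Evaluating the Rows of a Cell}

Fix a large constant $R$. Stored variables created in the first $R$ rounds are called \emph{shallow}. Those created later are \emph{local} if their unit has size at most $v$, so that it lies within one cell. The remaining variables, apart from the top variables, are \emph{shared}. Each shared variable belongs to a unit or block that consists of $2^i$ consecutive cells for some $i$. The ports of the units obtained after round $R$ are called \emph{terminals}.

\begin{lemma}\label{lem:circuit}
For a suitable $R$, every plan that is not void has the following properties.
\begin{enumerate}[\upshape(a)]
\item Each row is the sum of $O(1)$ terminals of its cell and of $O(1)$ linear forms, each in $O(b)$ consecutive shallow variables of its cell.
\item The terminals of a cell are computed by a circuit with at most $v/8$ gates of the form $x\leftarrow x'+cx''$. Its inputs are the local variables of the cell and $v^{1-\Omega(1)}$ shared and top variables. Top variables that are absent count as $0$.
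\item The wiring is the same for all cells. A table of $O(vb)$ bits gives constant time access to the representation in {\upshape(a)} and to the operands and the coefficient $c$ of every gate.
\item In a good system, a cell with $N$ rows has at least $N-v/8$ shallow variables, and at most $N$ shallow and local variables together.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A row has at most $D$ ports. Each form of a gadget used in a round involves at most three ports and one group of $O(b)$ stored variables. Only $O(1)$ stages are substituted.

(b) Compute the required ports from the last stage downwards. A stage of a round applied to units of density $\rho$ needs $O(\rho v)$ gates. Summed over the rounds after round $R$, this is at most $v/16$ when $R$ is large, even with an extra gate for each terminal.

A random stage needs $O(k)$ gates for each required port. If its copies have size at most $v$, this amounts to $O(\rho vk)=O(\rho^{2/3}v)$ gates, and these terms sum to $o(v)$. Otherwise only the one copy containing the cell matters, and $O(J^*\lambda)$ gates suffice. The last stage needs $O(J^*\kappa\Delta)\le a^{26.5+o(1)}$ gates, which is $v^{1-\Omega(1)}$ because $v=a^{27}$. Likewise, each random stage contributes at most $J^*\lambda$ shared inputs, and the last stage contributes $O(J^*\kappa\Delta)$ inputs.

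(c) For each of the $O(v)$ ports of base units in a cell, store its $O(1)$ terminals, addresses and coefficient vectors. For each gate, store its operands. A coefficient $c$ is either a constant or an entry of one of the random matrices, which have $o(v)$ bits in total. The column of that entry is fixed by the gate. Its row is the position of the relevant copy within its unit or block. As all sizes are powers of two, this position is obtained from the gate and the number of the cell by shifts and masks.

(d) Apply \eqref{eq:count} to the units after round $R$, which have at most $v/8$ ports per cell, and to the largest units contained in the cell.
\end{proof}

\section{The Retrieval Data Structure}\label{sec:ds}

Put $\Lambda=(\log m)/\eps$, so that $\log m\le\Lambda\le\sqrt m$. Let $u$ be the least power of two with
\[
u\ge c_1\sqrt{\log m\cdot\log\Lambda}\,/\eps ,
\]
where $c_1$ is a large constant. Define $b$ as in Section~\ref{sec:system}. Then $\sqrt\Lambda\le u=O(\Lambda)$ and $b=\Theta(\log\Lambda)$. The ratio $b/(\eps u)$ can be made an arbitrarily small constant by the choice of $c_1$. Moreover,
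\begin{equation}\label{eq:small}
\eps=m^{-o(1)}\quad\Longrightarrow\quad b/(\eps u)=o(1)\ \text{ and }\ u=o(\Lambda).
\end{equation}

Let $K$ be the largest power of two not exceeding $u^{4/5}$, and let $Q=K\lceil m/(Ku)\rceil$. We hash the keys uniformly to cells $0,\dots,Q-1$ and write $N_t$ for the number of keys in cell $t$. Its mean is $\alpha u$, where $\alpha=m/(Qu)$. Since $Ku=O(m^{0.9})$, we have $\alpha=1-o(1)$. The cells are divided into \emph{segments} of $K$ consecutive cells.

We first produce a bit string, the \emph{record}, for each cell. A key in cell $t$ will need only records $t-1$ and $t$. Afterwards we place the records in memory.

\subsection{A Slow Structure}

The following is the two-block construction of~\cite{DWtwo}. We include a short proof for the parameters we need.

\begin{lemma}\label{lem:slow}
Any $n\le u^3$ keys can be stored in $n+O(b)$ bits, with query time $O(1)$, expected construction time $O((n+b)^3)$ and failure probability at most $m^{-3}$. The structure consists of $O(b)$ bits of parameters and a \emph{solution vector} of at least $n$ bits.
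\end{lemma}

\begin{proof}
Take $B=\lceil n/b\rceil+1$ blocks of $b$ variables. Each row is the sum of two independent vectors, each consisting of random bits in one random block. A vector in which a fraction $y$ of the blocks is zero is orthogonal to a row with probability $(1+y^2)/2$. The left kernel has $2^{n-Bb}$ times as many elements as the right kernel, so its expected size is at most
\[
\sum_{j=0}^B\binom Bj2^{-jb}\big(1+(j/B)^2\big)^n .
\]
The function $y-\log(1+y^2)$ is concave on $[0,1]$, vanishes at both ends and exceeds $1/6$ at $y=1/2$. It is therefore at least $\min\{y,1-y\}/3$. Hence the term for $0<j<B$ is at most $(B2^{-b/3})^{\min\{j,B-j\}}$. The term for $j=0$ is $1$, and the term for $j=B$ is at most $2^{-b}$. The sum is thus at most $3/2$, and the rows are independent with probability at least $1/2$.

Try up to $2^b\ge3\log m$ independent hash functions, using Gauss elimination. Store $B$, the first seed that gives independent rows, and a solution.
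\end{proof}

\subsection{Hiding the Circuits}\label{sec:hide}

Let $u_0$ be the largest power of two not exceeding $u^{1/3}$. Let $G=\log(u/u_0)$ and $u_g=2^{g-1}u_0$ for $g\in[G]$, so that $u_0+\dots+u_G=u$. Each key is hashed to \emph{group} $g$ with probability $u_g/u$. A key in a group $g\ge1$ is further hashed to one of $b$ \emph{planes}.

For each $g\ge1$ we draw one plan with parameter $v=u_g/b\ge u^{1/4}$. Note that $K_v$ divides $K$. In each plane of the group, every aligned run of $K_v$ cells forms a system as in Section~\ref{sec:system}. Each key chooses its base unit within its cell, and its $D$ ports, by hashing.

A segment is \emph{regular} if no plan is void, all its systems are good, and each of its cells has between $3u_g/4$ and $2u_g$ keys of every group $g$. In an irregular segment, the record of a cell is the slow structure for all keys of that cell. For the rest of this subsection, consider a regular segment.

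Group $0$ is stored in one slow structure per cell. Its solution vector is called the \emph{carrier} of group $0$ in that cell. For $g\ge1$, the carrier of group $g$ in a cell is the concatenation of its shallow variables over all planes. By regularity and Lemma~\ref{lem:circuit}(d), the carrier of group $g-1$ has at least $u_{g-1}/2\ge u_g/4$ bits.

\paragraph{A circuit on words.}
Fix $g\ge1$. All its planes have the same circuit, so we regard each gate and each local or shared variable as a word of $b$ bits, one bit per plane.
\begin{itemize}
\item Local words are stored in the record of their cell.
\item Shared words are stored in the record of the first cell of their unit or block.
\item The number of top variables varies between planes. They are stored as plain bit strings in the first cell of their system. A directory of $O(b^2J^*)$ bits gives the address and the length $d_j$ for each plane and each $j$.
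\end{itemize}

We add two kinds of gates to the circuit of every cell. For each of the $2\kappa\Delta J^*$ possible top words, a chain of $b$ gates assembles the word from the stored bits, one plane at a time. These gates compute $0$ except in the first cell of a system. For each shared or top input there is also a \emph{relay gate}. In the cell where that input is stored, the relay gate copies the stored or assembled word. In every other cell it copies the same relay gate of the preceding cell. The gates of Lemma~\ref{lem:circuit} take these inputs from the relay gates.

Only $o(v)$ gates have been added, so there are at most $v/4$ per cell. Their values make up at most $u_g/4$ bits. Each gate $\gamma$ of cell $t$ computes a linear function $\varphi_\gamma(X,z)$ of earlier gate values $X$ and stored variables $z$. It can be evaluated in constant time, uses only cells $t-1$ and $t$, and \emph{does not involve any shallow variable}.

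\paragraph{Storing the gates in the carrier.}
Assign to each gate $\gamma$ of group $g$ its own word $w_\gamma$ of $b$ bits, from an initial part of the carrier of group $g-1$ in the same cell. In topological order define
\begin{equation}\label{eq:hide}
X_\gamma=\varphi_\gamma(X,z)+w_\gamma ,
\end{equation}
and store $X_\gamma$ \emph{in place of} $w_\gamma$. This takes no extra space. The word $w_\gamma=X_\gamma+\varphi_\gamma(X,z)$ can still be read in constant time. No recursion arises, because only carriers are overwritten and all arguments of $\varphi_\gamma$ are stored explicitly.

By linearity, $X=X^z+X^w$. Here $X^z$ solves \eqref{eq:hide} with $w=0$, so it contains the true gate values, and $X^w$ solves \eqref{eq:hide} with $z=0$. A query for a key $x$ of group $g$ evaluates its row by Lemma~\ref{lem:circuit}(a), reading the terminals from $X$. It obtains the true value of the row plus an error $e_x$, which is a sum of $O(1)$ bits of $X^w$.

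This error is known before the systems of group $g$ are solved. We therefore treat the groups in the order $0,1,\dots,G$. For $g\ge1$ we compute $X^w$ from the carrier of group $g-1$, solve the systems with right hand sides $f(x)+e_x$, and then compute $X$. Every query now returns $f(x)$. Apart from the solving, this takes time $O(u_g)$ per cell.

\paragraph{The record.}
A record begins with the parts that have the same length in all cells. These are the gate words, the remaining shallow bits, the local words, and the parameters of group $0$ together with a pointer to the rest of its solution vector.

Next come the shared words and the directories, ordered by the number $2^i$ of cells they serve. Such a part is present in cell $t$ exactly if $2^i$ divides $t$. So the parts present form a prefix of one fixed list, and they have fixed addresses. The top variables and the rest of the solution vector come last. Every item can thus be located in constant time. The tables for all groups have $O(\sum_gu_g)=O(u)$ bits.

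\subsection{Placing the Records}

For a set $I$ of cells, let $N(I)$ be the number of keys in $I$ and let $r(I)$ be the total length of the records of $I$.

\begin{lemma}\label{lem:length}
There is a constant $c$ such that $r(I)\le N(I)+cb|I|+cu$ for every interval $I$ of cells.
\end{lemma}

\begin{proof}
In an irregular segment, record $t$ has $N_t+O(b)$ bits. Let $A$ be a regular segment. Each of its records has $O(u)$ bits by Lemma~\ref{lem:circuit}. Group $0$ wastes $O(b)$ bits per cell. In any other group, the surplus variables and the directory take $O(b^2J^*)$ bits per $K_v$ cells. By \eqref{eq:K} this is $u^{-\Omega(1)}$ per cell. As $G\le b$, we get $r(A)\le N(A)+O(bK)$.

It remains to treat the at most two segments that $I$ meets only in part. Let $I'$ be an interval inside a regular segment $A$. The keys in $A\setminus I'$ are answered from the records of $A\setminus I'$ and at most one further record. The lengths of the records do not depend on the values of $f$, and every assignment of values can be represented. Counting assignments gives $N(A\setminus I')\le r(A\setminus I')+O(u)$. Hence
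\[
r(I')=r(A)-r(A\setminus I')\le N(I')+O(bK+u)=N(I')+O(u).\qedhere
\]
\end{proof}

Let $\xi=c_2b/(\eps u)+(\log m)^{-1/2}$ for a large constant $c_2$, and choose $c_1$ so large that $\xi\le1/2$. Put $\eps'=(1-\xi)\eps$ and $\theta'=\theta(\eps')$. By concavity, $\theta'\ge(1-\xi)\theta$. Define
\[
F=\lceil(1+\eps')\alpha u+cb\rceil+1,\qquad W=\Big\lceil\frac{\ln m}{\theta'}+\frac{cu+F}{2}\Big\rceil .
\]
We write the records in order on a tape of $QF+2W$ bits. Record $t$ starts at position $tF$ or at the end of record $t-1$, whichever is later.

\begin{lemma}\label{lem:queue}
With probability $1-o(1/m)$, every record $t$ ends by position $tF+2W$.
\end{lemma}

\begin{proof}
For an interval $I$ the variable $N(I)$ is binomial, so
\[
\E\big[\e^{\theta'N(I)}\big]\le\exp\big(\alpha u|I|(\e^{\theta'}-1)\big)=\exp\big(\theta'(1+\eps')\alpha u|I|\big).
\]
By Markov's inequality, $N(I)\le(1+\eps')\alpha u|I|+|I|+2(\ln m)/\theta'$ fails with probability at most $\e^{-\theta'|I|}m^{-2}$. Summed over all intervals, this is at most $Q/(\theta'm^2)=O(1/(\eps um))=o(1/m)$.

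If the bound holds for all $I$, Lemma~\ref{lem:length} gives $r(I)-|I|F\le2(\ln m)/\theta'+cu\le2W-F$. Record $t$ ends at position $(t+1)F+\max_I(r(I)-|I|F)$, where $I$ ranges over the intervals that end in $t$. The claim follows.
\end{proof}

To obtain $\mathsf{DS}_f$, insert a \emph{header} for each cell $t$ at tape position $tF+W$. This is the \emph{middle} of the range in which the record can lie. The header has a fixed length of $O(b)$ bits. It contains the start of record $t$ relative to $tF$ and says whether the segment is regular. As the headers are evenly spaced, tape positions translate to memory addresses in constant time.

\subsection{Putting the Pieces Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Y$ be the least integer with $Y\ge6u$ and $(\e u/Y)^Y\le m^{-3}$. Then $Y=O(u+\log m)=O(\Lambda)$, so $Y\le u^3$. If $u=o(\Lambda)$, then $\lceil\gamma\Lambda\rceil$ satisfies both conditions for every fixed $\gamma>0$ and large $m$, so $Y=o(\Lambda)$.

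(i) The algorithm \construct{} gives up if some $N_t$ exceeds $Y$, if a slow structure fails, or if the conclusion of Lemma~\ref{lem:queue} is violated. Since $\Pr[N_t\ge Y]\le(\e u/Y)^Y$, the total probability is $o(1/m)$.

(ii) The plans and tables take expected time $u^{1.9+o(1)}=o(m)$. Distributing the keys and placing the records take time $O(m)$. Now consider one segment. By \eqref{eq:poisson} we lose only a constant factor in probabilities and expectations if we assume that its number of keys is Poisson distributed. Then Theorem~\ref{thm:system} applies.

The segment has at most $GbK\le u$ systems. By this theorem and Chernoff bounds it is irregular with probability $O(u^{-17})$. Testing regularity and building a regular segment take expected time $O(u)$ per cell, including $O(u_0^3)=O(u)$ for group $0$. By the Cauchy--Schwarz inequality, the expected time per cell for the irregular case is
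\[
O\Big(\sqrt{u^{-17}\,\E[(N_t+b)^6]}\Big)=O(1).
\]
The total is $O(Qu)=O(m)$.

(iii) Tape, headers and tables together take
\[
QF+2W+O(Qb+u)\le(1+\eps')m+O(mb/u)+O(\Lambda)
\]
bits. Since $\Lambda\le\eps m/\log m$, the last two terms sum to at most $\xi\eps m$ when $c_2$ is large.

(iv) A query for a key in cell $t$ reads at most the headers $t-1$ and $t$ and $O(1)$ fields of $O(b)$ bits in these two records. This takes time $O(1)$. Both records have length $O(Y)$, and the gap between them is at most $F$. They lie between tape positions $(t-1)F$ and $tF+2W$. Everything read therefore lies within $W+O(Y)$ consecutive tape positions. The inserted headers enlarge this by a factor $1+O(b/u)=1+o(1)$. So the window is at most
\[
(1+o(1))\frac{\ln m}{(1-\xi)\theta}+O(Y).
\]
This is always $O(\Lambda)$. If $\eps=m^{-o(1)}$, it is $(1+o(1))(\ln m)/\theta$ by \eqref{eq:small}. Finally, the table has $O(u)=O(\Lambda)$ bits, and $u=o(\log m)$ for constant $\eps$.
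\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}

The first position that a query reads cannot depend on the input. If too many keys begin in one interval, the bits within their reach cannot hold all their values.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $n=\lfloor(1+\eps)m\rfloor$. Suppose that $L\le\beta(\ln m)/\theta$ for a constant $\beta\in(0,1)$. Enlarging $L$, we may assume $L=\lfloor\beta(\ln m)/\theta\rfloor$. The number
\[
\sigma=\frac{\e^\theta}{1+\eps}-1=\frac{\theta}{1-\e^{-\theta}}-1
\]
lies in $[\theta/2,\theta]$. Put
\[
T=\lceil2L/\sigma\rceil,\qquad \mu=\frac T{1+\eps}-1,\qquad \tau=T+2L+1 .
\]
Then $T=\Theta((\log m)/\eps^2)=o(m)$ and $\tau=\mu\e^\theta+O(1)$. Consequently $\tau-\mu=T\theta+O(1)=O(\sqrt m)$ and
\[
\tau\ln(\tau/\mu)-\tau+\mu=(\tau-T)\theta+O(1)=2L\theta+O(1).
\]
By Stirling's formula and \eqref{eq:poisson},
\begin{equation}\label{eq:pi}
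\pi:=\Pr[\Bin(m,\mu/m)\ge\tau]=\Omega\big(T^{-1/2}\e^{-2L\theta}\big)=\Omega\big(T^{-1/2}m^{-2\beta}\big).
\end{equation}

Fix all randomness of the two algorithms. Let $h(x)$ be the first position read by the query for $x$, chosen arbitrarily if nothing is read. Draw $m$ keys independently and uniformly from $\mathcal U$, and give them independent uniform values. Consider the $n$ cyclic intervals of $T$ memory positions. For such an interval $I$, let $\nu(I)$ be the expected number of drawn keys with $h(x)\in I$. Call $I$ \emph{overfull} if the actual number is at least $\tau$.

The average of $\nu(I)$ is $mT/n\ge\mu+1$. If some $\nu(I)$ is at least $2\tau$, that interval is overfull with probability at least $1/2$. Otherwise at least $n/(2\tau)$ intervals have $\nu(I)\ge\mu$. Among these we can greedily choose $\Omega(\max\{1,m/T^2\})$ disjoint ones. Each is overfull with probability at least $\pi$. The loads of disjoint bins are negatively associated~\cite{DR}, so the probability that none is overfull is at most the product of the individual probabilities. In both cases, by \eqref{eq:pi}, some interval is overfull with probability
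\begin{equation}\label{eq:overfull}
\Omega\Big(\min\big\{1,\ \max\{1,m/T^2\}\,T^{-1/2}m^{-2\beta}\big\}\Big).
\end{equation}

The keys are distinct except with probability $m^2/|\mathcal U|\le m^{-2}$. Suppose they are distinct and $I$ is overfull. Queries that start in $I$ and respect the window read only from a fixed set of at most $T+2L=\tau-1$ bits. They can produce at most $2^{\tau-1}$ different lists of answers for $\tau$ given keys. So the construction fails for at least half of all choices of values. Averaging over the fixed randomness shows that \eqref{eq:overfull} must be $O(1/m)$.

For $\beta=1/5$, however, \eqref{eq:overfull} is $\Omega(m^{-0.9})$ because $T\le m$. This proves $L=\Omega((\log m)/\eps)$. If $\eps=m^{-o(1)}$, then $T=m^{o(1)}$ and \eqref{eq:overfull} is $\Omega(\min\{1,m^{1-2\beta-o(1)}\})$. This is a contradiction for every constant $\beta<1$.
\end{proof}

\begin{remark}
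With one block per row, as in~\cite{DWone}, the position of the whole window depends only on the key. In that case let $h(x)$ be its left end. The proof then works with $L$ in place of $2L$ and gives $L\ge(2-o(1))(\ln m)/\theta$ for $\eps=m^{-o(1)}$. Theorem~\ref{thm:main} gains the factor two because the header tells the query in which direction to go.
\end{remark}

\section{Conclusion}

For every overhead $\eps\ge(\log m)/\sqrt m$, retrieval admits linear construction time, constant query time and a window of optimal order at the same time. For $\eps=m^{-o(1)}$ the window is optimal up to a factor $1+o(1)$.

Several questions remain open. When $\eps$ is polynomially small, the headers and the slow structures use a constant fraction of the spare bits, and we have not determined the leading constant of the window. Smaller overheads are not covered; in particular, we do not know whether the space $m+O(\log m)$ of~\cite{DWtwo} is compatible with linear construction time. Like Theorem~1 of~\cite{DWone}, our result assumes fully random hash functions. Finally, it would be valuable to reach the same bounds with a construction simple enough to implement.

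\end{document}
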